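\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\mathfrak{o}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\Dg}{D(G,K)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\pd}{pd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Auslander regularity via the exponential]{Auslander Regularity of Distribution Algebras via the Exponential Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 16E65, 11S99}

\begin{abstract}
We give a short proof of Schmidt's theorem that the distribution algebra of a compact locally $L$-analytic group of dimension $d$ is Fr\'echet-Stein with Auslander regular Banach algebras of global dimension at most $d$. The defining seminorms come from integrating the exponential series of a completed enveloping algebra. The proof works directly over $L$, uses neither uniform groups nor Mahler expansions, and does not assume the Fr\'echet-Stein property.
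\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite extension of $\Q_p$ and let $K$ be a complete, discretely valued extension of $L$. Admissible locally analytic representations of a compact locally $L$-analytic group $G$ are dual to coadmissible modules over the distribution algebra $\Dg$. This rests on the theorem of P.~Schneider and J.~Teitelbaum that $\Dg$ is Fr\'echet-Stein (\cite{ST2}, Thm.~5.1). A dimension theory for these modules requires in addition that the Banach algebras involved be Auslander regular of bounded global dimension. For $L=\Q_p$ this is \cite{ST2}, Thm.~8.9. The general case is the following result of T.~Schmidt \cite{Sch}, of which we give a new proof.

\begin{maintheorem}
Let $G$ be a compact locally $L$-analytic group of dimension $d$. Then $\Dg$ has a two-sided Fr\'echet-Stein structure whose Banach algebras are Auslander regular of global dimension $\leq d$.
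\end{maintheorem}

Schmidt regards $G$ as a group over $\Q_p$, where uniform subgroups and Mahler expansions provide the norms of \cite{ST2}, and equips $\Dg$ with the quotient norms. He then has to find generators for the kernel of the quotient map, compute its graded ideal, and compare norms along the lower $p$-series in order to reach large radii. Another description of the resulting completions $D_r(G,K)$ has its origin in \cite{Laz} and was developed in \cite{Fr}, \cite{Ko} and \cite{AW}, Sect.~10. In the form given by K.~Ardakov (\cite{Ar}, Sect.~6.5) it says that, for suitable $r$, they are crossed products of completed enveloping algebras with finite groups. Regularity can be read off from this description, but the description is itself derived from the theory of the norms of \cite{ST2}. A different proof of the Fr\'echet-Stein property, by means of rigid analytic subgroups and partially divided power enveloping algebras, is due to M.~Emerton (\cite{Em}, Sect.~5.2--5.3). The regularity theorem has been extended to densely valued $K$ by A.~Bode \cite{Bo}.

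We arrive at the crossed products directly. Let $U_n$ be a Banach completion of the enveloping algebra and let $G_n\subseteq G$ be a small open normal subgroup. The map $\exp(x)\mapsto e^x$ is a locally analytic homomorphism $G_n\to U_n^\times$. It therefore integrates to an algebra homomorphism $D(G_n,K)\to U_n$, along which we pull back the norm. The one analytic point is that the seminorms so obtained define the topology of $\Dg$, and this follows from a single Taylor expansion at the identity (Prop.~\ref{topology}). The completions $A_n$ are crossed products by construction. Maschke's averaging then transfers both regularity and flatness from the $U_n$ to the $A_n$.

The algebras $A_n$ are of the kind studied in \cite{Ar}, and the ring theory we apply to them is known: Prop.~\ref{regular} is a case of \cite{AW}, Thm.~3.3, the proof of Prop.~\ref{flat} is P.~Berthelot's argument (\cite{Be}, 3.5.3) as adapted in \cite{Em}, Sect.~5.3, and Lem.~\ref{maschke} is close to \cite{ST2}, Lem.~8.8 and \cite{Sch}, Sect.~7. We include the proofs, which are short. Our contribution is the passage from $\Dg$ to the $A_n$ in section 4. It makes the proof of the theorem independent of \cite{ST2}, \cite{Sch} and \cite{Ar}, and it needs no restriction of scalars, no rigid analytic groups and no divided powers. We do not identify the $A_n$ with particular algebras $D_r(G,K)$. The theorem does not ask for this, and the category of coadmissible modules does not depend on the chosen structure (\cite{ST2}, Sect.~3).

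The paper is arranged as follows. The groups $G_n$ and the algebras $U_n$ are introduced in sections 2 and 3. Section 4 constructs the seminorms, and section 5 proves the theorem. In section 6 we recover Schmidt's application to $U(\lie)$-finite modules.

\medskip
\noindent{\it Notations.} The valuation rings of $L$ and $K$ are $\ol$ and $\ol_K$. We write $\pi$ for a uniformizer of $K$ and $k$ for its residue field. The group $G$ is compact and locally $L$-analytic of dimension $d$, with Lie algebra $\lie$ over $L$, and $\lie_K:=K\otimes_L\lie$. A lattice in $\lie$ is the $\ol$-span of an $L$-basis. Seminorms are ultrametric, completions are Hausdorff, and noetherian means left and right noetherian. When the left and right versions of an assertion are symmetric we prove only one. The prime $p$ is arbitrary.

\section{Exponential subgroups}

We use two facts from Lie theory (\cite{B-L}, II.8 for the first, III.4 and III.7 for the second).

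\begin{itemize}
\item[(E1)] The degree $m$ part of the Hausdorff series $h(X,Y)=X+Y+\cdots$ is a combination of Lie monomials with coefficients in $p^{1-m}\Z_p$. If $a,b$ have norm $\leq|p|^2$ in a $K$-Banach algebra with submultiplicative norm, then $e^ae^b=e^{h(a,b)}$.
\item[(E2)] There are a lattice $\Omega\subseteq\lie$, on which $h$ converges to a group law, and an isomorphism $\exp$ of locally $L$-analytic groups from $(\Omega,h)$ onto an open subgroup of $G$, tangent to the identity of $\lie$. For each $g\in G$,
\begin{equation}\label{conj}
g\exp(x)g^{-1}=\exp(\Ad(g)x)
\end{equation}
holds for all $x$ near $0$.
\end{itemize}

\begin{lemma}\label{lattice}
There is an $\Ad(G)$-stable lattice $\Lambda\subseteq\Omega$ with $[\Lambda,\Lambda]\subseteq p\Lambda$ such that \eqref{conj} holds for all $g\in G$ and $x\in\Lambda$. The sets
\[G_n:=\exp(p^{n+2}\Lambda),\qquad n\geq0,\]
are open normal subgroups of $G$ and form a basis of neighbourhoods of $1$.
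\end{lemma}

\begin{proof}
A lattice has an open stabilizer in $G$, hence finitely many translates. Their sum $\Lambda$ is a stable lattice. Multiplying by a power of $p$, we arrange that $[\Lambda,\Lambda]\subseteq p\Lambda$, that $\Lambda\subseteq\Omega$, and that $\exp(\Lambda)$ lies in each of the finitely many conjugates of $\exp(\Omega)$. For $g\in G$ and $x\in\Lambda$ we can then write $g\exp(x)g^{-1}=\exp(y)$ with $y\in\Omega$. Taking $p^j$-th powers for large $j$ gives $p^jy=\Ad(g)(p^jx)$ by (E2), so $y=\Ad(g)x$. By (E1), $p^{n+2}\Lambda$ is stable under $h$. Thus $G_n$ is an open subgroup, and it is normal by \eqref{conj}.
\end{proof}

We fix such a $\Lambda$ and an $\ol$-basis $x_1,\dots,x_d$ of it, and put $\Lambda_K:=\ol_K\otimes_\ol\Lambda$.

\section{Completed enveloping algebras}

A noetherian ring $A$ of finite global dimension is {\it Auslander regular} if, for every finitely generated left or right module $M$ and every submodule $N\subseteq\Ext^i_A(M,A)$, one has $\Ext^j_A(N,A)=0$ for $j<i$. We use the following general facts.

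\begin{itemize}
\item[(R1)] Polynomial and Laurent polynomial rings over a field are Auslander regular. Let $A$ be a ring with an exhaustive, separated and complete $\Z$-filtration. If its graded ring is noetherian, resp.\ Auslander regular, then so is $A$ (\cite{LVO}, III.2.4.3, II.2.2.1, III.2.2.5).
\item[(R2)] The $p$-adic completion of a noetherian ring $S$ is left and right flat over $S$ (the Artin-Rees lemma; \cite{Be}, 3.2.3).
\end{itemize}

For $\al\in\N_0^d$ put $x^\al:=x_1^{\al_1}\cdots x_d^{\al_d}$. For $n\geq 0$ define a norm on $U(\lie_K)$ by
\[\Big\|\sum_\al c_\al x^\al\Big\|_n:=\max_\al|c_\al|\,|p|^{-n|\al|}.\]
By the Poincar\'e-Birkhoff-Witt theorem its unit ball is the subring $U(p^n\Lambda_K)$. Hence the norm is submultiplicative and $\Ad(G)$-invariant. Let $U_n$ be the completion and $R_n\subseteq U_n$ its unit ball. The elements of $U_n$ are the series $\sum c_\al x^\al$ with $|c_\al||p|^{-n|\al|}\to0$. We have $\|.\|_n\leq\|.\|_{n+1}$ and $U_{n+1}\subseteq U_n$. Since $[\Lambda,\Lambda]\subseteq p\Lambda$, the elements $p^nx_i$ commute modulo $\pi R_n$, so that
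\[R_n/\pi R_n=k[X_1,\dots,X_d].\]

\begin{proposition}\label{regular}
The ring $R_n$ is noetherian, and $U_n$ is Auslander regular of global dimension $\leq d$.
\end{proposition}

\begin{proof}
Write $U=U_n$, $R=R_n$ and $\bar R=R/\pi R$. The filtrations of $R$ and $U$ by the $\pi^jR$ are complete, with graded rings $\bar R[\epsilon]$ and $\bar R[\epsilon^{\pm1}]$. By (R1), $R$ is noetherian and $U$ is Auslander regular.

Let $M\neq0$ be a finitely generated $U$-module and let $N\subseteq M$ be a finitely generated $R$-submodule spanning $M$ over $K$. Then $E^i:=\Ext^i_R(N,R)$ is finitely generated over $R$ and $E^i[1/p]=\Ext^i_U(M,U)$. The sequence $0\to R\xrightarrow{\pi}R\to\bar R\to0$ gives
\[E^i/\pi E^i\hookrightarrow\Ext^i_R(N,\bar R)=\Ext^i_{\bar R}(N/\pi N,\bar R),\]
where the equality holds because $N$ has no $\pi$-torsion. By Nakayama's lemma,
\begin{equation}\label{nak}
\Ext^i_{\bar R}(N/\pi N,\bar R)=0\quad\Longrightarrow\quad\Ext^i_U(M,U)=0.
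\end{equation}
By Hilbert's syzygy theorem this applies to all $i>d$. Since $\pd_UM$ is finite, it is the largest $i$ with $\Ext^i_U(M,U)\neq0$. So $\pd_UM\leq d$.
\end{proof}

\begin{proposition}\label{flat}
The ring $U_n$ is left and right flat over $U_{n+1}$.
\end{proposition}

\begin{proof}
Put $y_i:=p^nx_i$ and $S:=U_{n+1}\cap R_n$. An element of $S$ is a series $\sum c_\al y^\al$ with $c_\al\in\ol_K$ and $c_\al p^{-|\al|}\to0$. After removing finitely many terms it lies in $R_{n+1}$. So $S$ is generated as a ring by $R_{n+1}$ and the $y_i$.

We have $[y_i,y_j]\in p^{n+1}\Lambda\subseteq R_{n+1}$. Moreover $[y_i,\,.\,]$ preserves $p^{n+1}\Lambda$, hence by continuity it preserves $R_{n+1}$. Filter $S$ by giving $R_{n+1}$ degree $0$ and the $y_i$ degree $1$. The graded ring is then generated over the noetherian ring $R_{n+1}$ by $d$ central elements. By Hilbert's basis theorem and (R1), $S$ is noetherian.

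Now $S$ is dense in $R_n$ and $S\cap p^jR_n=p^jS$, so $R_n$ is the $p$-adic completion of $S$. It is flat over $S$ by (R2). Inverting $p$ turns $S\subseteq R_n$ into $U_{n+1}\subseteq U_n$.
\end{proof}

\section{The Fr\'echet topology of $\Dg$}

For an open subgroup $H\subseteq G$ let $D(H):=D(H,K)$ be the strong dual of the space of $K$-valued locally $L$-analytic functions on $H$. We identify group elements with their Dirac distributions. We need only the following basic properties (\cite{ST1}, Sect.~2, in particular Thm.~2.2 and Prop.~2.3, and Lem.~3.1).

\begin{itemize}
\item[(D1)] $D(H)$ is a Fr\'echet space with a continuous convolution product, and $K[H]$ is a dense subalgebra. One has the topological direct sum $D(G)=\bigoplus_gD(H)g$, where $g$ runs through representatives for $H\backslash G$.
\item[(D2)] For a $K$-Banach space $V$, restriction to $H$ is a bijection from the continuous linear maps $D(H)\to V$ onto the locally $L$-analytic maps $H\to V$.
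\end{itemize}

Statement (D2) is the usual integration of vector valued functions and does not involve the group law: on a small ball, a distribution $\lambda$ sends the function $\sum t^\al v_\al$ to $\sum\lambda(t^\al)v_\al$.

\begin{lemma}\label{tau}
There is a unique continuous algebra homomorphism
\[\tau_n:D(G_n)\longrightarrow U_n\quad\text{with}\quad\tau_n(\exp x)=e^x\quad\text{for }x\in p^{n+2}\Lambda.\]
It has dense image and restricts to $\tau_{n+1}$ on $D(G_{n+1})$. For $u\in G_n$, $g\in G$ and $\lambda\in D(G_n)$ one has $\|\tau_n(u)\|_n=1$ and $\tau_n(g\lambda g^{-1})=\Ad(g)\tau_n(\lambda)$.
\end{lemma}

\begin{proof}
Let $x=\sum t_ip^{n+2}x_i$ with $t\in\ol^d$. Then $x^j/j!$ is a polynomial in $t$ whose coefficients in $U_n$ have norm $\leq|p|^{2j}/|j!|\leq|p|^j$. So $e^x$ is a convergent power series in $t$, and $\|e^x-1\|_n<1$. By (D2) the map $\exp x\mapsto e^x$ extends uniquely to a continuous linear map $\tau_n$.

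Multiplicativity and the other identities can be checked on group elements, by (D1). There they follow from (E1), (E2) and Lem.~\ref{lattice}. Finally, the closure of the image is a subalgebra containing
\begin{equation}\label{limit}
x=\lim_{j\to\infty}p^{-j}(e^{p^jx}-1)
\end{equation}
for all $x\in p^{n+2}\Lambda$. It therefore contains $U(\lie_K)$ and equals $U_n$.
\end{proof}

Let $g$ run through representatives for $G/G_n$ and define a continuous seminorm on $D(G)$ by
\[q_n\Big(\sum_g\lambda_g\,g\Big):=\max_g\|\tau_n(\lambda_g)\|_n,\qquad\lambda_g\in D(G_n).\]
It does not depend on the representatives, because $\tau_n(G_n)$ is a group of elements of norm $1$. In particular $q_n(\lambda g)=\|\tau_n(\lambda)\|_n$ for all $\lambda\in D(G_n)$ and $g\in G$. The identity $(\lambda g)(\mu g')=\lambda\,(g\mu g^{-1})\,gg'$ and Lem.~\ref{tau} show that $q_n$ is submultiplicative. For $\lambda\in D(G_{n+1})$ and $g\in G$ we have
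\[q_n(\lambda g)=\|\tau_{n+1}(\lambda)\|_n\leq\|\tau_{n+1}(\lambda)\|_{n+1},\]
whence $q_n\leq q_{n+1}$.

Let $A_n$ be the completion of $D(G)$ for $q_n$. Since $\tau_n$ has dense image, it identifies the completion of $D(G_n)$ with $U_n$. Thus $U_n$ is a subalgebra of $A_n$, which contains the image of $G_n$ and is normalized by $G$, and
\begin{equation}\label{crossed}
A_n=\bigoplus_{g\in G/G_n}U_n\,g=\bigoplus_{g\in G/G_n}g\,U_n.
\end{equation}
The natural map $A_{n+1}\to A_n$ restricts to the inclusion $U_{n+1}\subseteq U_n$, since it does so on the dense image of $\tau_{n+1}$.

\begin{proposition}\label{topology}
The seminorms $q_n$ define the topology of $D(G)$.
\end{proposition}

\begin{proof}
We must bound a given continuous seminorm $q$ by a multiple of some $q_n$. Choose a continuous seminorm $q'$ with $q(\lambda\mu)\leq q'(\lambda)q'(\mu)$, and let $F:D(G)\to V$ be the map to the completion for $q'$. By (D2), $F$ is locally analytic on $G$. Put
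\[\theta(t):=\exp(t_1x_1)\cdots\exp(t_dx_d),\qquad t\in\ol^d.\]
There are $m\geq0$, $C>0$ and $v_\al\in V$ such that
\[F(\theta(t))=\sum_\al t^\al v_\al\quad\text{for }t\in(p^m\ol)^d,\qquad\|v_\al\|\leq C\,|p|^{-m|\al|}.\]
Hence $x^\al\mapsto\al!\,v_\al$ defines a linear map $\ell:U_m\to V$ of norm $\leq C$. For $t\in(p^{m+2}\ol)^d$ we have
\[\tau_m(\theta(t))=e^{t_1x_1}\cdots e^{t_dx_d}=\sum_\al t^\al\,\frac{x^\al}{\al!},\]
and so $\ell(\tau_m(\theta(t)))=F(\theta(t))$. The tangent map of $\theta$ at $0$ is bijective, so these elements $\theta(t)$ fill a neighbourhood of $1$. Thus $F=\ell\circ\tau_m$ holds on $G_n$ for some $n\geq m$, and by density on $D(G_n)$. It follows that
\[q'(\lambda)\leq C\,q_m(\lambda)\leq C\,q_n(\lambda)\qquad\text{for }\lambda\in D(G_n).\]
Now fix representatives $g$ for $G/G_n$ and let $\lambda=\sum_g\lambda_gg\in D(G)$. Then
\[q(\lambda)\leq\max_g\,q'(\lambda_g)\,q'(g)\leq C\,\big(\max_gq'(g)\big)\,q_n(\lambda).\qedhere\]
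\end{proof}

\section{Regularity}

It remains to pass from $U_n$ to $A_n$. Both parts of the next lemma have symmetric versions for right modules.

\begin{lemma}\label{maschke}
Put $A=A_n$ and $U=U_n$, and let $M$ be a left $A$-module.
\begin{enumerate}
\item $M$ is a direct summand of the $A$-module $A\otimes_UM$.
\item For all $i$ there is an isomorphism of right $U$-modules
\[\Ext^i_A(M,A)\simeq\Ext^i_U(M,U).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[s:M\longrightarrow A\otimes_UM,\qquad s(m):=\sum_{g\in G/G_n}g^{-1}\otimes gm.\]
Each term depends only on the coset of $g$, since $G_n$ maps into $U^\times$. Each term is $U$-linear in $m$, since $gUg^{-1}=U$. Reindexing the sum shows that $s$ commutes with $G$. So $s$ is $A$-linear. Its composite with the action map $A\otimes_UM\to M$ is multiplication by $(G:G_n)$, which is invertible in $K$. This proves (1).

Let $\pr:A\to U$ be the projection in \eqref{crossed} onto the summand of the trivial coset. It is a map of $U$-bimodules, and $a=\sum_gg^{-1}\pr(ga)$ for all $a\in A$. Therefore the natural, right $U$-linear map
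\[\Hom_A(M,A)\longrightarrow\Hom_U(M,U),\qquad\phi\mapsto\pr\circ\,\phi,\]
is bijective, with inverse $\psi\mapsto(1\otimes\psi)\circ s$. Apply this to the terms of a projective resolution of $M$ over $A$. By \eqref{crossed} it is also a projective resolution over $U$, and (2) follows.
\end{proof}

A (two-sided) {\it Fr\'echet-Stein structure} on a Fr\'echet algebra is an increasing sequence of algebra seminorms defining its topology, such that each completion is noetherian and is left and right flat over the next one.

\begin{theorem}\label{main}
The seminorms $q_0\leq q_1\leq\cdots$ form a two-sided Fr\'echet-Stein structure on $\Dg$. Each $A_n$ is Auslander regular of global dimension $\leq d$.
\end{theorem}

\begin{proof}
The $q_n$ are algebra seminorms, and they define the topology by Prop.~\ref{topology}. By \eqref{crossed}, $A_n$ is finite and free on either side over the noetherian ring $U_n$, so it is noetherian.

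{\it Flatness.} By \eqref{crossed} and Prop.~\ref{flat}, $A_n$ is flat over $U_{n+1}$. Hence the $A_{n+1}$-module $A_{n+1}\otimes_{U_{n+1}}A_n$ is flat. By Lem.~\ref{maschke}(1) it has $A_n$ as a direct summand, so $A_n$ is flat over $A_{n+1}$.

{\it Global dimension.} For any $A_n$-module $M$, Lem.~\ref{maschke}(1), the flatness of $A_n$ over $U_n$, and Prop.~\ref{regular} give
\[\pd_{A_n}M\leq\pd_{A_n}(A_n\otimes_{U_n}M)\leq\pd_{U_n}M\leq d.\]

{\it The Auslander condition.} Let $M$ be finitely generated over $A_n$, hence over $U_n$, and let $N\subseteq\Ext^i_{A_n}(M,A_n)$ be an $A_n$-submodule. By Lem.~\ref{maschke}(2), $N$ is a $U_n$-submodule of $\Ext^i_{U_n}(M,U_n)$. The same lemma and Prop.~\ref{regular} now give
\[\Ext^j_{A_n}(N,A_n)\simeq\Ext^j_{U_n}(N,U_n)=0\qquad\text{for }j<i.\qedhere\]
\end{proof}

\section{Dimension}

We close by deriving the main application in \cite{Sch} from the same description. Nothing in this section is needed for Thm.~\ref{main}.

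For a coadmissible $D(G)$-module $M$, the module $M_n:=A_n\otimes_{D(G)}M$ is finitely generated over $A_n$. If $M\neq0$, its codimension is the least $i$ such that $\Ext^i_{A_n}(M_n,A_n)\neq0$ for some $n$ (\cite{ST2}, Sect.~8). By Thm.~\ref{main} it is at most $d$. One calls $M$ {\it zero-dimensional} if $M=0$ or its codimension is $d$.

\begin{proposition}\label{finite}
If an $A_n$-module $W$ has finite dimension over $K$, then $\Ext^i_{A_n}(W,A_n)=0$ for $i\neq d$.
\end{proposition}

\begin{proof}
By Lem.~\ref{maschke}(2) we may replace $A_n$ by $U_n$. Choose $N\subseteq W$ as in the proof of Prop.~\ref{regular}. Then $\dim_kN/\pi N\leq\dim_KW$, so $N/\pi N$ has finite length over $\bar R=k[X_1,\dots,X_d]$. Hence $\Ext^i_{\bar R}(N/\pi N,\bar R)=0$ for $i\neq d$, and \eqref{nak} applies.
\end{proof}

The Lie algebra is embedded in $D(G)$ by $x\mapsto\lim_jp^{-j}(\exp(p^jx)-1)$. By \eqref{limit}, the induced map $\lie\to A_n$ is the inclusion $\lie\subseteq U_n$.

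\begin{corollary}
A coadmissible $D(G)$-module $M$ on which $U(\lie)$ acts locally finitely is zero-dimensional. In particular this holds for the dual of an admissible smooth representation.
\end{corollary}

\begin{proof}
By \eqref{crossed}, $M_n$ is generated over $U_n$ by finitely many elements of the image of $M$. These lie in a finite dimensional $\lie$-stable $K$-subspace $W$. This subspace is closed for the canonical Banach topology of $M_n$ (\cite{ST2}, Prop.~2.1), and $U(\lie_K)$ is dense in $U_n$. So $W$ is $U_n$-stable and equals $M_n$. Now apply Prop.~\ref{finite}. On the dual of a smooth representation $\lie$ acts by zero.
\end{proof}

\end{document}
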